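\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\R{{\mathbb R}}
\def\Rd{{\mathbb R}^d}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}
\begin{document}
\title[The Brownian-time Feynman-Kac formula and its converse]{Brownian-Time Processes: The Feynman-Kac Formula and Its Sharp Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Allouba's Feynman-Kac formula solves a fourth order PDE by running a Brownian-time process in a bounded potential $c\le0$. We show that the formula gives a solution for all continuous potentials and data for as long as its expectation converges absolutely. Our main result is the converse. Although the PDE is backward parabolic, every nonnegative solution is given by the formula if $|c(x)|\le\rho(|x|)$, with $\rho$ nondecreasing and $\int^\infty\rho^{-3/2}dr=\infty$. No growth condition is placed on the solution or the data, and the condition on $\rho$ is necessary. The upper bound on $c$ can be dropped for slowly varying potentials, but not in general. For the critical potential $\kappa|x|^{2/3}$ we find the exact lifespan.
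\end{abstract}
\maketitle

\section{Introduction and statements of results}
Take a $d$-dimensional Brownian motion $X^x$ issued from $x$ and, independently of it, a real Brownian motion $B$ issued from $0$. The Brownian-time process (BTP) $X^x(|B(t)|)$ was introduced by Allouba and Zheng \cite{AZ}. For continuous $c,f:\Rd\to\R$, its Feynman-Kac functional is
\begin{equation}\label{FK}
u^f(t,x)=\E\left[f(X^x(|B(t)|))\exp\left(\int_0^{|B(t)|}c(X^x(r))\,dr\right)\right].
\end{equation}
Let $p_t$ be the density of $B(t)$. By independence,
\[
u^f(t,x)=2\int_0^\infty p_t(s)v(s,x)\,ds,\quad\text{where}\quad v(s,x)=\E\left[f(X^x(s))e^{\int_0^sc(X^x(r))dr}\right].
\]
Put $L=\frac12\Delta+c$, $a(t)=(2\pi t)^{-1/2}$ and $A(t)=\int_0^ta=\sqrt{2t/\pi}$. Allouba \cite[Theorem 1.3]{A} proved that $u^f$ solves
\begin{equation}\label{PDE}
\partial_tu=a(t)Lf+\tfrac12L^2u,\qquad u(0,\cdot)=f,
\end{equation}
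where, written out,
$\frac12L^2u=\frac18\Delta^2u+\frac12c\Delta u+\frac12\nabla c\cdot\nabla u+(\frac14\Delta c+\frac12c^2)u$.
He assumed that $c\le0$, that $f$ and $c$ are bounded with bounded H\"older second derivatives, and that the second derivatives of $v$ are bounded on finite time intervals. Uniqueness was not considered.

Baeumer, Meerschaert and Nane \cite{BMN} later linked BTP equations to Cauchy problems of order $1/2$ in time. They proved uniqueness in $L^1(\Rd)$ when $L$ generates a L\'evy process, by Fourier and Laplace transforms. That method does not apply to variable potentials or to growing solutions.

For the heat equation, Widder \cite{W} showed that nonnegativity alone forces the representation formula. With a potential, the borderline for his theorem is quadratic growth; see Murata \cite{M} and Ishige and Murata \cite{IM}. We ask the same question for \eqref{PDE}, which is backward parabolic and has no maximum principle.

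Since $c$ and $f$ are only continuous, we integrate \eqref{PDE} in time. Let $0<T\le\infty$. A function $u\in C([0,T)\times\Rd)$ is a \emph{solution with data $f$} if there is $Z\in C([0,T)\times\Rd)$ such that, for every $t$ and in the sense of distributions on $\Rd$,
\begin{equation}\label{weak}
Z=LU+Af,\qquad LZ=u-f,\qquad\text{where } U(t)=\frac12\int_0^tu(r)\,dr.
\end{equation}
When $c,f\in C^2$, we say that $u\in C([0,T)\times\Rd)$ is a \emph{classical solution} if $\partial_tu$ and the spatial derivatives of $u$ and $\Delta u$ up to order two are continuous for $t>0$, and \eqref{PDE} holds pointwise. Classical solutions are solutions; see Section \ref{tech}.

We first remove the hypotheses of \cite[Theorem 1.3]{A}.

\begin{thm}\label{exist}
Let $c$ and $f$ be continuous. The number
\[
T_f=\sup\{t\ge0:u^{|f|}(t,x_0)<\infty\}
\]
does not depend on $x_0$. If $T_f>0$, then $u^f$ is a solution on $[0,T_f)$. It is classical if $c,f\in C^2$.
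\end{thm}

\begin{rem}
The bound on $D_{ij}v$ conjectured in \cite[Remark 1.3]{A} is true. Write $X^x=x+X^0$ and differentiate $v$ twice under the expectation; under the other hypotheses there, this gives $|D_{ij}v|\le C(1+s)^2$. We do not use this bound. Our results also hold for the excursion-based BTPs of \cite{AZ}, with the integral in \eqref{FK} taken along the copy of $X^x$ in use at time $t$, since the expectation is the same.
\end{rem}

Say that $c$ has \emph{property} (W) if, for every $T$, every nonnegative solution on $[0,T)$ equals $u^f$, where $f$ is its data. In that case \eqref{PDE} with $f\ge0$ has a nonnegative solution on $[0,T)$ exactly when $T\le T_f$, and it has only one.

Throughout, $\rho:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing, and
\[
\theta(r)=\max\{\rho(r)^{1/2},r^{1/3}\}.
\]
We write $D(x,r)$ for open balls and $D_r=D(0,r)$. Let $\T$ be the space of $G\in C([0,T)\times\Rd)$ such that for each $\tau<T$ there is $K\ge1$ with
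\[
\int_0^\tau\!\!\int_{D_R}|G|\le\exp\big(KR\,\theta(KR)\big)\qquad\text{for all }R\ge1.
\]
It contains every continuous function bounded by $C\exp(C|x|^{4/3})$. Here is our main result.

\begin{thm}\label{main}
Every continuous $c$ with $|c(x)|\le\rho(|x|)$ has property {\rm(W)} if and only if
\begin{equation}\label{div}
\int_0^\infty\rho(r)^{-3/2}\,dr=\infty.
\end{equation}
More precisely, the following hold.
\begin{enumerate}
\item[(a)] If \eqref{div} holds and $|c(x)|\le\rho(|x|)$, then $c$ has property {\rm(W)}. Moreover, for data of any sign there is at most one solution in $\T$.
\item[(b)] If \eqref{div} fails, $c$ is radial, and $c(x)\le K-\rho(|x|)$ for some $K\ge0$, then some $f>0$ is the data of infinitely many positive solutions on $[0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
That positivity limits the growth of solutions of higher order evolution equations, and so yields uniqueness, is an idea of Kondrat'ev and Eidel'man \cite{KE}. Lemma \ref{harnack} is an estimate of their type which allows for the singular term $a(t)Lf$ and uses no derivatives of $c$. The link between uniqueness and quasi-analyticity goes back to T\"acklind \cite{T}. The iteration of energy estimates in Lemma \ref{quasi} follows Dong and Zhang \cite{DZ} and Zeng \cite{Ze}. Zeng proves time analyticity for solutions of $\partial_tu+\Delta^2u=0$ bounded by $C\exp(C|x|^{4/3})$.
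\end{rem}

In Theorem \ref{main}(b), uniqueness fails because $c$ is very negative. A large positive $c$ seems only to prevent existence, so one might expect the lower bound on $c$ to suffice. This is true for slowly varying potentials and false in general.

\begin{thm}\label{oneside}
{\rm(a)} Assume \eqref{div} and $c(x)\ge-\rho(|x|)$. Suppose that $c$ is continuous, that it is $C^2$ on $\{c>c_0\}$ for some $c_0$, and that
\begin{equation}\label{slow}
|\nabla c|=o(c^{3/2})\quad\text{and}\quad|\Delta c|=o(c^2)\qquad\text{as }c(x)\to+\infty.
\end{equation}
Then $c$ has property {\rm(W)}.

{\rm(b)} For every $d\ge6$ there is a smooth $c>0$ without property {\rm(W)}.
\end{thm}

\begin{rem}
We do not know whether \eqref{slow} can be omitted when $d\le5$.
\end{rem}

Together these results settle the case of power potentials.

\begin{cor}\label{power}
Let $c(x)=\kappa|x|^\alpha$ with $\kappa\in\R$ and $\alpha>0$. Property {\rm(W)} holds if and only if $\kappa\ge0$ or $\alpha\le2/3$. If $f$ lies between two positive constants, then
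\[
T_f=\begin{cases}
\infty,&\kappa\le0\text{ or }\alpha<2/3,\\[1mm]
\dfrac{3\pi}{2(2\kappa)^{3/2}},&\kappa>0\text{ and }\alpha=2/3,\\[2mm]
0,&\kappa>0\text{ and }\alpha>2/3.
\end{cases}
\]
When $\kappa>0$, no nonnegative solution with this data exists on $[0,T)$ for $T>T_f$.
\end{cor}

\section{Proofs of results}
\subsection{Technical Lemmas}\label{tech}
Let $IG(t)=\int_0^ta(t-r)G(r)\,dr$. Since $a*a=\frac12$, we have $I^2G(t)=\frac12\int_0^tG$. In particular $U=I^2u$ and $Af=If$. Hence every continuous $u$ with
\begin{equation}\label{half}
u-f=LIu
\end{equation}
is a solution, with $Z=Iu$. Equation \eqref{half} is the half-order equation of \cite{BMN} in integrated form.

The density of the hitting time of $y>0$ by $B$ is $q_t(y)=-\partial_yp_t(y)$. Taking Laplace transforms in $t$ gives, with convolutions in $t$,
\begin{equation}\label{kern}
p_\cdot(y)=q_\cdot(y)*a,\qquad 2\big(a*p_\cdot(y)\big)(t)=\int_0^tq_r(y)\,dr=\P(|B(t)|>y).
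\end{equation}

Fix a smooth radial probability density $\eta$ supported in $D_1$, and let $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$. Let $\Gamma_\ell=E-E*\eta_\ell$, where $E$ is the radial fundamental solution of $\Delta$. By the mean value property, $\Gamma_\ell$ vanishes outside $D_\ell$. Also $|\Gamma_\ell(y)|\le C\ell|y|^{1-d}$ and $\nabla\Gamma_\ell\in L^1$. Every distribution $W$ satisfies
\begin{equation}\label{mean}
W=\eta_\ell*W+\Gamma_\ell*\Delta W.
\end{equation}
Thus if $W$ and $\Delta W$ are continuous, so is $\nabla W$. If in addition $\Delta W\in C^1$, then $W\in C^2$. Both statements hold jointly with a parameter $t$.

Now let $u$ be a classical solution, and define the distribution $Z=LU+Af$. Integrating \eqref{PDE} in time gives $LZ=u-f$. Since $c\Delta U=\Delta(cU)-2\operatorname{div}(U\nabla c)+U\Delta c$, the distribution $\Delta(Z+cU)$ is a continuous function plus $2\operatorname{div}(U\nabla c)$. By \eqref{mean}, $Z$ is continuous on $[0,T)\times\Rd$. So $u$ is a solution.

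\begin{lem}\label{interp}
For each $k\ge3$ there are $\eps,C>0$, depending only on $k$ and $d$, with the following property. Let $\psi=(b-|x|^2)_+$ with $0<b\le9$, and let $|c|\le\eps$ on $D_3$. If $U,Z,G,F$ are continuous functions of $x$ with $Z=LU+G$ and $LZ=F$, then
\[
\int|Z|\psi^k\le C\int\left(|U|\psi^{k-2}+|G|\psi^k+|F|\psi^{k+2}\right).
\]
\end{lem}
\begin{proof}
Let $\psi(x)>0$ and $\ell=\psi(x)/12$. As $\psi$ is $6$-Lipschitz, $\frac12\le\psi(y)/\psi(x)\le\frac32$ on $D(x,\ell)$. By \eqref{mean},
\[
|Z(x)|\le C\ell^{-d}\int_{D(x,\ell)}(\ell^{-2}|U|+|G|)\,dy+C\ell\int_{D(x,\ell)}\frac{|F|+\eps|Z|}{|x-y|^{d-1}}\,dy.
\]
Multiply by $\psi(x)^k$ and integrate. For fixed $y$, only points with $|x-y|\le\psi(y)/6$ contribute. Fubini's theorem gives the asserted bound with the extra term $C\eps\int|Z|\psi^{k+2}$, which is absorbed for small $\eps$.
\end{proof}

After scaling, the case $b=9$ shows that if $|c|\le\eps\ell^{-2}$ on $D(x,3\ell)$, then
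\begin{equation}\label{ball}
\int_{D(x,\ell)}|Z|\le C\int_{D(x,3\ell)}\left(\ell^{-2}|U|+|G|+\ell^2|F|\right).
\end{equation}

Next is a Harnack inequality in $L^1$. For a nonnegative solution $u$ with data $f$, put
\[
N_\ell(x,\tau)=\int_0^\tau\!\!\int_{D(x,\ell)}\big(u(t,y)+\ell^2a(t)f(y)\big)\,dy\,dt.
\]

\begin{lem}\label{harnack}
There are $\eps\in(0,1]$ and $C_0\ge1$, depending only on $d$, with the following property. Let $|c|\le\eps\ell^{-2}$ on $D_{R+3\ell}$, and let $n=\lceil2R/\ell\rceil$. If $\ell^4\le\tau$ and $\tau+9n\ell^4<T$, then
\[
N_\ell(x',\tau)\le C_0^n\,N_\ell(x,\tau+9n\ell^4)\qquad\text{for all }x,x'\in\overline{D_R}.
\]
\end{lem}
\begin{proof}
It suffices to treat one step, with $|x'-x|\le\ell$, with $|c|\le\eps\ell^{-2}$ on $D(x,3\ell)$, and with $n$ replaced by $1$. The system \eqref{weak} is preserved if we replace $u,Z,c$ by
\[
u(\ell^4t,x+\ell y),\qquad\ell^{-2}Z(\ell^4t,x+\ell y),\qquad\ell^2c(x+\ell y).
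\]
So we may take $\ell=1$ and $x=0$.

Fix $t_0\in(0,\tau)$. For $t\ge t_0$ let $\psi=(9-(t-t_0)-|y|^2)_+$ and $\phi=\psi^m$. Then $\partial_t\phi=-m\psi^{m-1}$, and
\begin{equation}\label{test}
\Delta\phi=\big(4m^2|y|^2+O(m)\big)\psi^{m-2},\qquad\Delta^2\phi=\big(16m^4|y|^4+O(m^3)\big)\psi^{m-4}.
\end{equation}
We can therefore fix $m=m(d)\ge6$ so large that, for $|c|\le1$,
\begin{equation}\label{sub}
\partial_t\phi+\tfrac14L\Delta\phi\ge\psi^{m-4}-C\mathbf 1_{D_1},\qquad\tfrac12\Delta\phi\ge\psi^{m-2}-C\mathbf 1_{D_1}.
\end{equation}

Let $u_0=u(t_0)$, and let $\tilde U,\tilde Z,\tilde A$ be the increments of $U,Z,A$ from time $t_0$. Then $L\tilde Z=u-u_0$ and $\tilde Z=L\tilde U+\tilde Af$. Test the first equation with $\chi=-\partial_t\phi$, and use the second in the term $\tilde Z\Delta\chi$. Integrating by parts in $t$, we obtain
\[
\int u_0\phi(t_0)+\iint\Big[u\big(\partial_t\phi+\tfrac14L\Delta\phi\big)+\tfrac12af\Delta\phi\Big]=-\iint c\tilde Z\chi.
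\]
Here double integrals are over $(t_0,t_0+9)\times\Rd$. Set
\[
S=\int u_0\phi(t_0)+\iint\big(u\psi^{m-4}+af\psi^{m-2}\big).
\]
Since $u,f\ge0$, the inequalities \eqref{sub} give
\[
S\le C\int_{t_0}^{t_0+9}\!\!\int_{D_1}(u+af)+\eps m\iint|\tilde Z|\psi^{m-1}.
\]
Apply Lemma \ref{interp} with $k=m-1$ at each time, and integrate by parts in $t$ once more:
\begin{align*}
\iint|\tilde Z|\psi^{m-1}&\le C\iint\big(\tilde U\psi^{m-3}+\tilde Af\psi^{m-1}+(u+u_0)\psi^{m+1}\big)\\
&\le C\iint\big(u\psi^{m-2}+af\psi^m\big)+C\int u_0\psi(t_0)^{m+2}\le CS.
\end{align*}
For small $\eps$ this term is absorbed. Since $\psi\ge4$ on $[t_0,t_0+1]\times D_2$, it follows that
\[
\int_{D_2}\big(u(t_0)+a(t_0+1)f\big)\le C\int_{t_0}^{t_0+9}\!\!\int_{D_1}(u+af).
\]
Integrate over $t_0\in(0,\tau)$, using $A(\tau+1)-A(1)\ge(\sqrt2-1)A(\tau)$ for $\tau\ge1$. As $D(x',1)\subset D_2$, we get $N_1(x',\tau)\le C_0N_1(0,\tau+9)$.
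\end{proof}

From now on $\eps$ is this constant; it also serves in \eqref{ball}.

We shall use the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{H} in the following form. Let $M_n>0$ be nondecreasing with $\sum1/M_n=\infty$. If a smooth function $F$ on an interval satisfies $\sup|F^{(n)}|\le(CM_n)^n$ for all large $n$ and vanishes on a subinterval, then $F\equiv0$.

\begin{lem}\label{quasi}
Assume \eqref{div} and $|c(x)|\le\rho(|x|)$. If $G\in\T$ and $G=\sigma LIG$ with $\sigma\in\{1,-1\}$, then $G=0$.
\end{lem}
\begin{proof}
Since $\theta^{-3}=\min\{\rho^{-3/2},1/r\}$, Cauchy's condensation test and \eqref{div} give
\begin{equation}\label{div2}
\int^\infty\theta(r)^{-3}\,dr=\infty.
\end{equation}
Extend $G$ by zero to $t<0$, and let $g=\omega*G$ be its convolution in time with $\omega\in C_c^\infty((0,1))$. It suffices to show that $g=0$.

On smooth functions vanishing for $t\le0$, the operator $H=2\partial_tI$ satisfies $HI=\mathrm{id}$ and $H^2=2\partial_t$. Thus $Lg=\sigma Hg$. The functions $g_k=\sigma^k(H^k\omega)*G$ are continuous, smooth in $t$, and satisfy
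\[
g_0=g,\qquad Lg_k=g_{k+1},\qquad g_{k+2}=2\partial_tg_k.
\]
Fix $0<s<\tau<T$. For $t\le\tau$ we have $\|g_k(t)\|_{L^1(D_R)}\le C_k\exp(KR\theta(KR))$. By \eqref{mean},
\[
g_k=\eta_1*g_k+2\Gamma_1*(g_{k+1}-cg_k),
\]
and both kernels lie in $L^{2d/(2d-1)}$. So $d$ applications of Young's inequality give, with a larger $K$,
\begin{equation}\label{L2}
\|g\|_{R,\tau}\le\exp(KR\theta(KR))\qquad(R\ge1).
\end{equation}
Here $\|\cdot\|_{R,\tau}$ is the norm of $L^2((-\infty,\tau)\times D_R)$.

We claim that if $|c|\le\ell^{-2}$ on $D_{r+\ell}$ and $t+\ell^4<T$, then
\begin{equation}\label{cacc}
\|g_{k+1}\|_{r,t}\le C_1\ell^{-2}\|g_k\|_{r+\ell,t+\ell^4},\qquad C_1=C_1(d).
\end{equation}
Let $0\le\zeta\le1$ be a smooth cutoff between these two cylinders, with $|\nabla\zeta|\le C\ell^{-1}$, $|\Delta\zeta|\le C\ell^{-2}$ and $|\partial_t\zeta|\le C\ell^{-4}$. Put
\[
P=\|\zeta^2g_{k+1}\|_2,\qquad Q=\ell^{-1}\|\zeta\nabla g_k\|_2,\qquad Y=\ell^{-2}\|g_k\|_{r+\ell,t+\ell^4}.
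\]
Each $g_k(t)$ lies in $H^2_{\rm loc}$. Testing $Lg_k=g_{k+1}$ with $\zeta^2g_k$ gives $Q^2\le C(PY+Y^2)$. Testing $Lg_{k+1}=2\partial_tg_k$ with $\zeta^4g_k$ gives
\[
\iint\Big[\zeta^4g_{k+1}^2+g_{k+1}\big(\nabla\zeta^4\cdot\nabla g_k+\tfrac12g_k\Delta\zeta^4\big)\Big]=-4\iint\zeta^3(\partial_t\zeta)g_k^2,
\]
so that $P^2\le C(PQ+PY+Y^2)$. Hence $P\le CY$, which proves \eqref{cacc}.

Let $\Theta(R)=\theta(2KR)$, and define $R_n$ by $R_n\Theta(R_n)=n$. Then $R_n\uparrow\infty$. Fix $r>0$ and $\delta\in(0,\frac12]$ with $\delta^4\le\tau-s$. For large $n$, take $\ell=\delta/\Theta(R_n)$. Then $r+2n\ell\le2R_n$, and $2n\ell^4\le\delta^4$ because $\Theta(R)^3\ge2R$. Applying \eqref{cacc} $2n$ times and then \eqref{L2}, we find
\[
\|\partial_t^ng\|_{r,s}\le(C_1\ell^{-2})^{2n}e^{2Kn}\le\big(C\,\Theta(R_n)^4\big)^n.
\]
The definition of $R_n$ gives $R_{n+1}-R_n\le1/\Theta(R_n)$. Therefore
\[
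\Theta(R_n)^{-4}\ge\int_{R_n}^{R_{n+1}}\Theta(R)^{-3}\,dR,
\]
and $\sum\Theta(R_n)^{-4}=\infty$ by \eqref{div2}. For $\chi\in C_c(D_r)$, the Denjoy-Carleman theorem now applies to $F(t)=\int_{-\infty}^t\int g\chi$ on $(-1,s)$. As $F=0$ for $t\le0$, we get $F\equiv0$. Hence $g=0$.
\end{proof}

\begin{lem}\label{minimal}
Let $c$ be continuous, and let $u\ge0$ be continuous and satisfy \eqref{half} on $[0,T)$. Then
\[
Iu(t,x)\ge\int_0^\infty\P(|B(t)|>s)\,v(s,x)\,ds\qquad(0<t<T).
\]
\end{lem}
\begin{proof}
Fix $t$, and let $W(y,x)=\int_0^tp_r(y)u(t-r,x)\,dr$. This function is nonnegative, continuous for $y\ge0$ and smooth in $y>0$, and $W(0,\cdot)=Iu(t)$. By \eqref{kern}, $W=q_\cdot(y)*Iu$. So \eqref{half} gives
\[
LW=q_\cdot(y)*(u-f)=-\partial_yW-\P(|B(t)|>y)f.
\]
In particular $\Delta W$ is continuous for $y>0$. After mollifying in $x$, we may apply It\^o's formula to $W(y+s,X^x(s))e^{\int_0^sc(X^x)}$ up to $n\wedge\tau_n$, where $\tau_n$ is the exit time of $X^x$ from $D_n$. Dropping the nonnegative terminal term, we get
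\[
W(y,x)\ge\E\int_0^{n\wedge\tau_n}\P(|B(t)|>y+s)f(X^x(s))e^{\int_0^sc(X^x)}\,ds.
\]
Let $n\uparrow\infty$ and $y\downarrow0$.
\end{proof}

\subsection{The Main Proofs}
We keep the notation $\tau_n$ and write
\[
v_n(s,x)=\E\big[f(X^x(s))e^{\int_0^sc(X^x)};\,s<\tau_n\big].
\]
By the classical Feynman-Kac formula, $v_n$ is continuous on $[0,\infty)\times D_n$ and solves $\partial_sv_n=Lv_n$ weakly there, with $v_n(0)=f$.

\begin{proof}[Proof of Theorem \ref{exist}]
By splitting $f$ into its positive and negative parts, we may assume $f\ge0$, so that $v_n\uparrow v$. Define $T_f$ using a given $x_0$, and suppose $T_f>0$. Let $\mathcal K\subset D_j$ be a compact set containing $x_0$.

For $n>n'\ge j$, the difference $v_n-v_{n'}$, extended by zero to $s<0$, is a nonnegative solution of the heat equation with potential $c$ on $\R\times D_j$. The parabolic Harnack inequality \cite{AS} bounds such a solution on $\{s\}\times\mathcal K$ by a constant times its value at $(s',x_0)$, for any $s'\in[s+1,s+2]$. The constant depends only on $\mathcal K$, $j$ and $c$. Letting $n\to\infty$, we obtain
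\begin{equation}\label{tail}
\sup_{\mathcal K}\,(v-v_{n'})(s,\cdot)\le C\int_{s+1}^{s+2}(v-v_{n'})(s',x_0)\,ds'.
\end{equation}
For $t'<T_f$, the function $e^{-s^2/2t'}v(s,x_0)$ is integrable. So \eqref{tail} shows that $v_n\to v$ locally uniformly. Thus $v$ is continuous, and $V(s)=\int_0^sv$ satisfies $LV=v-f$.

Take $n'=j$ in \eqref{tail} and use $v_j\le Ce^{Cs}$. This gives
\[
v(s,x)\le C_{\mathcal K,t}\,e^{s^2/2t}\qquad(s\ge0,\ x\in\mathcal K,\ 0<t<T_f).
\]
Hence $T_f$ is independent of $x_0$. The same bound shows that $u=u^f$ is continuous on $[0,T_f)\times\Rd$, and that all its $t$-derivatives exist and are continuous for $t>0$. By \eqref{kern},
\begin{equation}\label{Iu}
Iu(t,x)=\int_0^\infty\P(|B(t)|>s)\,v(s,x)\,ds=2\int_0^\infty p_t(s)V(s,x)\,ds.
\end{equation}
Applying $L$ in the sense of distributions gives \eqref{half}. So $u$ is a solution.

Now let $c,f\in C^2$ and $t>0$. By \eqref{Iu}, $z=\partial_tIu$ and $\partial_tz$ are continuous. Differentiating \eqref{weak} in $t$ gives
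\[
Lu=2z-2af,\qquad L\partial_tu=2\partial_tz-2a'f,\qquad Lz=\partial_tu.
\]
By the consequences of \eqref{mean}, the functions $u$, $\partial_tu$ and $z$ are $C^1$ in $x$, and then $u$ and $z$ are $C^2$. So $\Delta u=4z-4af-2cu$ is $C^2$ too. Therefore $\partial_tu=Lz=aLf+\frac12L^2u$ holds pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Let $u\ge0$ be a solution with data $f$. We first show that $u$ and $f$ lie in $\T$. Given $0<\tau<\tau'<T$ and $R\ge1$, take $\ell=\delta/\theta(R+3)$ in Lemma \ref{harnack}. Then $9n\ell^4\le27\delta^3$. So for small $\delta$, independent of $R$, the lemma gives $N_\ell(x',\tau)\le C_0^nN_1(0,\tau')$ for $x'\in D_R$. Covering $D_R$ by balls of radius $\ell$, we obtain
\[
\int_0^\tau\!\!\int_{D_R}(u+\ell^2af)\le C(R/\ell)^dC_0^{2R/\ell+1}N_1(0,\tau').
\]
Thus $u,f\in\T$. By \eqref{ball} and the same covering, $Z\in\T$.

The defect $G=Iu-Z$ therefore lies in $\T$. By \eqref{weak},
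\[
LIG=LU-I(u-f)=Z-Iu=-G.
\]
Lemma \ref{quasi} with $\sigma=-1$ gives $G=0$. Hence $u$ satisfies \eqref{half}.

For $t<t'$ we have $p_t(s)\le C\,\P(|B(t')|>s)$ for all $s\ge0$. So Lemma \ref{minimal} implies $T_f\ge T$. By that lemma and \eqref{Iu}, the function $G'=I(u-u^f)$ satisfies $0\le G'\le Iu$, so $G'\in\T$. Both $u$ and $u^f$ satisfy \eqref{half}, so $G'=LIG'$. Lemma \ref{quasi} with $\sigma=1$ gives $G'=0$. Applying $I$ and differentiating in $t$, we conclude that $u=u^f$.

Finally, let $w$ be the difference of two solutions in $\T$ with the same data. Its function $Z$ lies in $\T$ by \eqref{ball}. As above, $Z=Iw$, and so $w=LIw$. By Lemma \ref{quasi}, $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
For $\nu\in\mathbb C$, let $\Phi(\nu,|x|)$ be the radial solution of $L\Phi=\nu\Phi$ with $\Phi(\nu,0)=1$. It solves
\[
\Phi(\nu,r)=1+2\int_0^rs^{1-d}\int_0^sy^{d-1}(\nu-c(y))\Phi(\nu,y)\,dy\,ds.
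\]
Iteration shows that $\Phi(\cdot,r)$ is entire of order at most $1/2$, and that $f(x)=\Phi(K,|x|)\ge1$.

Let $l_1(r)<l_2(r)<\cdots$ be the Dirichlet eigenvalues of $K-L$ on radial functions in $D_r$. By Sturm-Liouville theory, the zeros of $\Phi(\cdot,r)$ are the points $K-l_k(r)$, and they are simple. Hadamard's factorization theorem gives
\begin{equation}\label{had}
\Phi(\nu,r)=\Phi(K,r)\prod_k\Big(1+\frac{\nu-K}{l_k(r)}\Big).
\end{equation}

Let $l_k=\inf_rl_k(r)\ge1$. We claim that $\sum l_k^{-2}<\infty$. For $\lambda\ge1$, let $r(\lambda)$ be the Lebesgue measure of $\{\rho\le\lambda\}$. It is finite because \eqref{div} fails. Use Neumann bracketing at the radius $s=\min\{r,r(\lambda)+1\}$. The part of $D_r$ outside $D_s$ contributes no eigenvalue below $\lambda$, since $K-c>\lambda$ there. The $k$th radial Neumann eigenvalue of $-\Delta$ in $D_s$ is at least $(k-1)^2/(Cs^2)$. Hence
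\[
\#\{k:l_k<\lambda\}\le C(1+r(\lambda))\sqrt\lambda.
\]
It follows that
\[
\sum_kl_k^{-2}\le C\int_1^\infty(1+r(\lambda))\lambda^{-5/2}\,d\lambda\le C+C\int_0^\infty\rho^{-3/2}\,dr<\infty.
\]

For complex $\lambda$ with $\operatorname{Re}\lambda\ge0$, put $\mu=\sqrt{2\lambda}$ and $\xi=\mu+K$, so that $|\arg\xi|\le\pi/4$. For $l\ge l_k$,
\[
|1-\xi/l|\le\max\{1,|\xi|/l\}\le\max\{1,|\xi|^2/l_k^2\}\le|1+\xi^2/l_k^2|.
\]
Define
\[
\Psi(\lambda,x)=(1+\lambda)^{-4}\,\Phi(-\mu,|x|)\prod_k(1+\xi^2/l_k^2)^{-1}.
\]
This function is analytic for $\operatorname{Re}\lambda>0$ and continuous for $\operatorname{Re}\lambda\ge0$. By \eqref{had}, $|\Psi|\le|1+\lambda|^{-4}f(x)$. Let
\[
w(t,x)=\frac1{2\pi}\int_\R e^{iyt}\,\Psi(iy,x)\,dy,
\]
and define $w_1$ in the same way from $-\mu\Psi$. Both are real and continuous, and $|w|\le f/4$. Moving the contour to the right shows that $w=0$ for $t\le0$. Also $w\not\equiv0$, because $\Psi(\cdot,0)$ has no zeros. Since $L\Psi=-\mu\Psi$, we have $Lw=w_1$ and $Lw_1=2\partial_tw$. So $w$ is a solution with zero data, with $Z=\frac12\int_0^tw_1$.

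The function $k(t)=\E e^{K|B(t)|}\ge1$ satisfies $k-1=KIk$; this is \eqref{half} for the constant potential $K$ and data $1$. As $Lf=Kf$, the product $k(t)f(x)$ satisfies \eqref{half}. Therefore $kf+\sigma w$, $|\sigma|\le1$, are distinct positive solutions with data $f$.

Taking $c=-\rho(|x|)$ gives the necessity of \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneside}{\rm(a)}]
Let $u\ge0$ be a solution. We may assume $u\not\equiv0$. We show that $\sup_{D_R}c\le K\theta(R+1)^2$ for some $K\ge1$ and all $R$. By \eqref{div2}, Theorem \ref{main}(a) then applies with $K\theta(r+1)^2$ in place of $\rho(r)$.

Suppose there is no such $K$. Along a sequence $R\to\infty$, the maximum $\Lambda=c(x_*)$ of $c$ on $\overline{D_R}$ then satisfies $\Lambda/\theta(R+1)^2\to\infty$. In particular $R=o(\Lambda^{3/2})$. Put $r=b\Lambda^{-1/2}$, where $b\ge3$ is a constant fixed below. By \eqref{slow}, $|\nabla c^{-1/2}|=o(1)$ on $\{c\ge\Lambda/2\}$. Together with the lower bound on $c$, this shows that eventually
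\[
|c|\le2\Lambda\ \text{ on }D_{R+2r},\qquad c=(1+o(1))\Lambda\ \text{ on }D(x_*,r).
\]

Let $\psi=(1-|x-x_*|^2/r^2)_+$ and $\phi=\psi^m$. As in \eqref{test}, fix $m\ge6$ so that $\Delta\phi\ge0$ and $\Delta^2\phi\ge r^{-4}\psi^{m-4}$ for $r/2\le|x-x_*|<r$. We have
\[
L^2\phi=\tfrac14\Delta^2\phi+c\Delta\phi+\nabla c\cdot\nabla\phi+(c^2+\tfrac12\Delta c)\phi.
\]
For $|x-x_*|\ge r/2$, the gradient term is $o(r^{-4})\psi^{m-1}$ and is absorbed by the first term. For $|x-x_*|\le r/2$, the terms containing derivatives of $\phi$ are $O(b^{-1})\Lambda^2\phi$, and $\Delta\phi=O(b^{-2})\Lambda\phi$. Fixing $b$ large, we eventually have $L\phi\ge\frac12\Lambda\phi$ and $L^2\phi\ge\frac12\Lambda^2\phi$ everywhere. By \eqref{weak}, $M(t)=\int u(t)\phi$ satisfies
\begin{equation}\label{grow}
M'\ge\tfrac14\Lambda^2M+\tfrac12\Lambda a\int f\phi.
\end{equation}

Choose $x_0$ and $0<t_*<t_0<t_1<t_2<t_3<t_4<T$ with $u(t_*,x_0)>0$. Apply Lemma \ref{harnack} on $\overline{D_{R+r}}$ with $\ell=(\eps/2\Lambda)^{1/2}$. Then $n=O(R\Lambda^{1/2})=o(\Lambda^2)$ and $n\ell^4=o(1)$. By \eqref{grow} and the lemma,
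\[
CM(t_1)\ge N_\ell(x_*,t_1)\ge C_0^{-n}N_\ell(x_0,t_0)\ge e^{-o(\Lambda^2)}.
\]
The ball $D(x_*,r)$ is covered by boundedly many balls of radius $\ell$, and $M$ is nondecreasing. So the lemma also gives
\[
(t_3-t_2)M(t_2)\le\int_0^{t_3}\!\!\int_{D(x_*,r)}u\le CC_0^nN_1(0,t_4)\le e^{o(\Lambda^2)}.
\]
But \eqref{grow} implies $M(t_2)\ge e^{\Lambda^2(t_2-t_1)/4}M(t_1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneside}{\rm(b)}]
We construct a superharmonic $h>0$ whose associated diffusion explodes along a narrowing tube. That such a failure of invariance destroys uniqueness is familiar for second order equations \cite{Pi}. We detect it with a function violating the weak maximum principle of \cite{PRS}.

Write $x=(x_1,y)$ with $y\in\R^N$ and $N=d-1\ge5$. Choose $\beta$ with $N/4<\beta<(N-2)/2$. Put
\[
j(x_1)=\delta e^{-x_1^4},\qquad Q=|y|^2+j(x_1),\qquad h=Q^{-\beta},\qquad c=-\frac{\Delta h}{2h}.
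\]
Since $|j''|+(j')^2/j\le C\delta$,
\[
2c=\frac\beta Q\left[2N+j''-(\beta+1)\frac{4|y|^2+(j')^2}{Q}\right]\ge\frac\beta Q\big[2N-4(\beta+1)-C\delta\big].
\]
So $c$ is smooth, and it is positive for small $\delta$. As $Lh=0$, the function $u\equiv h$ is a positive solution with data $f=h$. We show that it differs from $u^h$.

We have $L(hF)=h\mathcal LF$, where $\mathcal L=\frac12\Delta-\beta Q^{-1}\nabla Q\cdot\nabla$. For $x_1>0$,
\[
\mathcal LQ\le N+\frac{j''}2-4\beta+\frac{4\beta j}Q,\qquad\mathcal L\Big(-\frac1{2x_1^2}\Big)=-\frac3{2x_1^4}+\frac{4\beta j}Q.
\]
Hence the negative function $F=-1/(2x_1^2)-Q$ satisfies $\mathcal LF\ge\gamma=(4\beta-N)/2>0$ for $x_1\ge R_0$, if $R_0$ is large. Let $b=1/(2R_0^2)$. Define $k=h\,(F+b)_+^3$ for $x_1>0$, and $k=0$ otherwise. Then $k$ is $C^2$ and vanishes for $x_1\le R_0$. Moreover $0\le k\le b^3h$, and $k\not\equiv0$ because $\sup F=0$. By convexity,
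\[
Lk\ge3\gamma h(F+b)_+^2\ge\lambda k,\qquad\lambda=3\gamma/b.
\]

Apply It\^o's formula up to $s\wedge\tau_n$, first to $h$ and then to $k$:
\begin{gather*}
h(x)-v_n(s,x)=\E\big[h(X^x(\tau_n))e^{\int_0^{\tau_n}c(X^x)};\,\tau_n\le s\big]\ge0,\\
k(x)\le b^3\big(e^{-\lambda s}v_n(s,x)+h(x)-v_n(s,x)\big).
\end{gather*}
Letting $n\to\infty$ gives $v\le h$ and $h-v(s,\cdot)\ge b^{-3}k-e^{-\lambda s}h$. If $k(x)>0$, then $v(s,x)<h(x)$ for all large $s$. Thus $u^h(t,x)<h(x)$ for every $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
The statement about (W) follows from Theorem \ref{main} with $\rho(r)=1+|\kappa|r^\alpha$, and from Theorem \ref{oneside}(a). To compute $T_f$ we may take $f=1$.

Let $\kappa>0$ and $\alpha=2/3$, and put $F(\gamma)=\kappa\int_0^1|\gamma|^{2/3}$ for $\gamma\in C([0,1];\Rd)$. Brownian scaling gives $v(s,0)=\E\exp(s^2F(X^0/s))$. We use Schilder's theorem and Varadhan's lemma \cite[Theorems 5.2.3 and 4.3.1]{DeZ}; the moment condition holds because $F(\gamma)\le\kappa\|\gamma\|_\infty^{2/3}$. They give
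\[
\lim_{s\to\infty}\frac{\log v(s,0)}{s^2}=J=\sup_{\gamma(0)=0}\Big\{F(\gamma)-\frac12\int_0^1|\gamma'|^2\Big\}.
\]
Hence $T_f=1/(2J)$. If $b=\|\gamma\|_\infty^{2/3}$, the inequality between arithmetic and geometric means gives
\[
\kappa b-F(\gamma)+\frac12\int_0^1|\gamma'|^2\ge\int_0^{b^{3/2}}\sqrt{2\kappa(b-y^{2/3})}\,dy=\frac{3\pi}{16}\sqrt{2\kappa}\,b^2.
\]
Optimizing in $b$ yields $J\le(2\kappa)^{3/2}/(3\pi)$, the optimal value being $b=4\sqrt{2\kappa}/(3\pi)$. For this $b$, the path along a ray with speed $\sqrt{2\kappa(b-|\gamma|^{2/3})}$ reaches distance $b^{3/2}$ at time $3\pi b/(4\sqrt{2\kappa})=1$. It gives equality, so $T_f=3\pi/(2(2\kappa)^{3/2})$.

The other cases follow by comparing $c$ with $\kappa'|x|^{2/3}\pm C$ and letting $\kappa'$ tend to $0$ or to $\infty$; adding a constant to $c$ does not change $T_f$. The last assertion follows from (W).
\end{proof}

\end{document}
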